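# A short proof that pseudorelativistic Hartree–Fock orbitals are analytic away from the nucleus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dall'Acqua, Fournais, Sørensen and Stockmeyer proved that $H^{1/2}$ solutions of the pseudorelativistic Hartree–Fock equations are real analytic away from the nucleus. We give a short, self-contained proof that estimates no derivative of the solution. A polar-coordinate formula continues the potential of a small ball to a complex domain, and one contraction there continues the solution. The same argument treats every positive power of $-\Delta+m^2$, and it gives a radius of analyticity proportional to the distance from the nucleus when that distance is small.

## 1. Introduction

Let $\alpha>0$, $m=1/\alpha$ and $V(x)=Z\alpha/|x|$. The pseudorelativistic Hartree–Fock equations on $\mathbb R^3$ are

$$
\big(\sqrt{-\Delta+m^2}-m-V\big)\varphi_a+\alpha\sum_{b=1}^N\big(U_{bb}\varphi_a-U_{ab}\varphi_b\big)=\varepsilon_a\varphi_a,\qquad 1\le a\le N, \tag{1}
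$$

where $U_{ab}=|\cdot|^{-1}*(\varphi_a\overline{\varphi_b})$.

**Theorem 1.** *Let $N\ge1$, $Z\in\mathbb R$ and $\varepsilon_1,\dots,\varepsilon_N\in\mathbb C$. If $\varphi_1,\dots,\varphi_N\in H^{1/2}(\mathbb R^3)$ solve (1) in the sense of distributions, then each $\varphi_a$ agrees almost everywhere with a real analytic function on $\mathbb R^3\setminus\{0\}$.*

### Previous work

Theorem 1 is the main result of Dall'Acqua, Fournais, Sørensen and Stockmeyer [1, Theorem 1.1]. They state it for $Z\alpha<2/\pi$ and $2\le N<Z+1$, and remark that these restrictions only serve to guarantee that solutions exist.

Their proof is the only one I know of. It starts from the smoothness of the orbitals, proved in [3], and bounds all derivatives inductively by the nested-ball method of Morrey and Nirenberg [4]. Nonlocality is handled by families of cutoffs whose size grows with the order of the derivative, together with off-diagonal operator bounds of every order. The cubic term requires working in $L^p$ with $p\ge5$, using a Fourier multiplier theorem, $W^{2,p}$ estimates, interpolation inequalities and sharp bounds on binomial sums.

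The same authors applied this method to linear equations $(-\Delta+m^2)^s\varphi=V\varphi$ with $\frac12\le s<1$ [2]. Blatt [5], improving the Gevrey regularity obtained in [6], proved analyticity for scalar integro-differential equations of order strictly between $1$ and $2$ with a local nonlinearity. His proof also estimates all derivatives on nested balls. Neither result contains Theorem 1.

### What is new

The contribution is the proof in Sections 2 and 3. Beyond basic facts about integrals, Fourier transforms and holomorphic functions, it uses only Young's convolution inequality, Banach's fixed point theorem, and Kato's inequality [7, Ch. V, (5.33)]:

$$
\sup_{x\in\mathbb R^3}\int\frac{|\psi(\xi)|^2}{|x-\xi|}\,d\xi\le\frac\pi2\,\big\|(-\Delta)^{1/4}\psi\big\|_2^2,\qquad\psi\in H^{1/2}(\mathbb R^3). \tag{2}
$$

It uses no result of [1], [2] or [3]. In particular, smoothness is not assumed.

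Two ideas are borrowed.

* For elliptic *differential* equations, the continuation of volume potentials by integration over a complex cone, followed by iteration among holomorphic functions, goes back to E. E. Levi [8] and E. Hopf [9]; see also Morrey [10]. The domain $D$ below comes from that method.
* Friesecke [11] and Lewin [12] treat the $U_{ab}$ as additional unknowns in the nonrelativistic problem.

As noted in [1], the second idea leads here to a nonlocal system of mixed order, to which the nonrelativistic argument does not apply. Our observation is that the Levi–Hopf method needs neither a differential equation nor a notion of order. It only needs kernels that are holomorphic in a cone and have a locally integrable majorant. Everything outside a small ball, including the nucleus, then contributes a fixed holomorphic function. The nonlinearity is harmless because bounded holomorphic functions form an algebra.

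Section 4, which is not needed for Theorem 1, gives two extensions.

## 2. Analyticity for integral equations

Write points of $\mathbb C^n$ as $z=x+iy$ with $x,y\in\mathbb R^n$, and let $z\cdot w=\sum_j z_jw_j$, without conjugation. Define the open cone

$$
\Sigma=\{x+iy:\ 2|y|<|x|\}\supset\mathbb R^n\setminus\{0\}.
$$

We call $K$ an *admissible kernel with majorant $k$* if $K$ is holomorphic on $\Sigma$, $k\ge0$ is locally integrable on $\mathbb R^n$, and

$$
|K(x+iy)|\le k(x)\qquad\text{for all }x+iy\in\Sigma .
$$

For $r>0$ put

$$
B=\{x\in\mathbb R^n:|x|<r\},\qquad D=\{x+iy:\ |x|+2|y|<r\}.
$$

Thus $D\cap\mathbb R^n=B$. For $z\in D$ and real $\xi$, the triangle inequality gives

$$
z-\xi\in\Sigma\quad\text{if }|\xi|\ge r,\qquad\qquad (1-t)z+t\xi\in D\quad\text{if }|\xi|=r,\ 0<t<1. \tag{3}
$$

Let $H^\infty(D)$ be the Banach space of bounded holomorphic functions on $D$, with the supremum norm $\|\cdot\|$.

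We use the following form of holomorphy under the integral sign. If $P(z,\tau)$ is jointly measurable and holomorphic in $z\in D$, and $\sup_{z\in D}\int|P(z,\tau)|\,d\tau<\infty$, then $\int P(\cdot,\tau)\,d\tau\in H^\infty(D)$. Indeed, for $z$ in a compact subset of $D$, the mean value property gives $|P(z,\tau)|\le C\|P(\cdot,\tau)\|_{L^1(D)}$. The right side is integrable in $\tau$ by Tonelli's theorem, so the usual dominated version applies.

**Lemma 2.** *Let $K$ be admissible with majorant $k$, and let $\kappa=\int_{|\xi|<2r}k(\xi)\,d\xi$.*

*(i) If $f$ is measurable on $\mathbb R^n$ and $k*|f|\le M$ on $B$, then*

$$
h(z)=\int_{|\xi|\ge r}K(z-\xi)f(\xi)\,d\xi
$$

*belongs to $H^\infty(D)$, and $\|h\|\le M$.*

*(ii) There is a linear operator $T$ on $H^\infty(D)$, of norm at most $2\kappa$, such that*

$$
Tg(x)=\int_BK(x-\xi)g(\xi)\,d\xi\qquad\text{for }x\in B. \tag{4}
$$

*Proof.* (i) By (3), the integrand is holomorphic in $z\in D$. Its modulus is at most $k(x-\xi)|f(\xi)|$, whose integral is at most $M$.

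(ii) For $x\in B$, parametrize $B\setminus\{x\}$ by the segments from $x$ to $\partial B$:

$$
\xi=(1-t)x+tr\omega,\qquad d\xi=(tr)^{n-1}(r-x\cdot\omega)\,dt\,d\omega,\qquad 0<t<1,\quad\omega\in S^{n-1}. \tag{5}
$$

For the Jacobian, note that the $n-1$ directions tangent to the sphere are stretched by $tr$, while $\partial_t\xi=r\omega-x$ has normal component $r-x\cdot\omega$.

Write the integral in (4) in these coordinates and replace $x$ by $z$. That is, define

$$
Tg(z)=\int_{S^{n-1}}\int_0^1K\big(t(z-r\omega)\big)\,g\big((1-t)z+tr\omega\big)\,(tr)^{n-1}(r-z\cdot\omega)\,dt\,d\omega .
$$

By (3), the integrand is defined and holomorphic for $z\in D$. Since $|y|<r-|x|\le r-x\cdot\omega$, we have $|r-z\cdot\omega|\le2(r-x\cdot\omega)$. So the modulus of the integrand is at most

$$
2\|g\|\;k\big(t(x-r\omega)\big)\,(tr)^{n-1}(r-x\cdot\omega).
$$

By (5), this has integral $2\|g\|\int_Bk(x-\xi)\,d\xi\le2\kappa\|g\|$. Hence $Tg\in H^\infty(D)$ with the stated bound, and (4) holds by construction. ∎

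From now on, vectors of unknowns carry the maximum norm.

**Proposition 3.** *For $1\le\ell\le d$, let $K_\ell$ be admissible with majorant $k_\ell$, and let $f_\ell$ be a measurable function on $\mathbb R^n$ such that $k_\ell*|f_\ell|$ is bounded near $x_0$. Put $u_\ell=K_\ell*f_\ell$ near $x_0$. Suppose that*

$$
f(x)=F(x,u(x))\qquad\text{for almost every }x\text{ near }x_0, \tag{6}
$$

*where $F:O\times\mathbb C^d\to\mathbb C^d$ is holomorphic and $O\subset\mathbb C^n$ is an open neighbourhood of $x_0$. Then $u$ is real analytic near $x_0$.*

*Proof.* Translate so that $x_0=0$. Choose $r_0$ and $M$ such that $\{|z|\le r_0\}\subset O$, and such that (6) and the bounds $k_\ell*|f_\ell|\le M$ hold on $\{|x|<r_0\}$. In particular $|u|\le M$ there. By compactness there is an $L$ with

$$
|F(z,w)|\le L,\qquad|F(z,w)-F(z,w')|\le L|w-w'|
$$

whenever $|z|\le r_0$ and $|w|,|w'|\le M+1$. Finally, choose $r\le r_0$ so small that $\kappa=\max_\ell\int_{|\xi|<2r}k_\ell$ satisfies $\kappa L\le\frac14$.

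Let $h_\ell$ and $T_\ell$ be given by Lemma 2 for $K_\ell$ and $f_\ell$. On the closed ball of radius $M+1$ in $H^\infty(D)^d$, define

$$
(Sv)_\ell=h_\ell+T_\ell\big[F_\ell(\cdot,v(\cdot))\big].
$$

By Lemma 2,

$$
\|Sv\|\le M+2\kappa L\le M+\tfrac12,\qquad\|Sv-Sv'\|\le2\kappa L\|v-v'\|\le\tfrac12\|v-v'\| .
$$

So $S$ has a fixed point $v$.

For $x\in B$, split the integral defining $u_\ell(x)$ into its parts outside and inside $B$. The outer part is $h_\ell(x)$. Hence, by (4) and (6),

$$
u_\ell(x)-v_\ell(x)=\int_BK_\ell(x-\xi)\big[F_\ell(\xi,u(\xi))-F_\ell(\xi,v(\xi))\big]\,d\xi .
$$

It follows that $\sup_B|u-v|\le\frac14\sup_B|u-v|<\infty$. Thus on $B$ the function $u$ equals the holomorphic function $v$. ∎

## 3. Proof of Theorem 1

**Step 1: the kernels.** On $\Sigma\subset\mathbb C^3$ we have

$$
\operatorname{Re}(z\cdot z)=|x|^2-|y|^2\ge|x|^2/4>0. \tag{7}
$$

So the Coulomb kernel $W(z)=(z\cdot z)^{-1/2}$, with the principal branch, is admissible with majorant $2/|x|$.

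The identity $\lambda^{-1/2}=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-t\lambda}\,dt$ and the formula for the heat kernel show that $(-\Delta+m^2)^{-1/2}$ is convolution with the restriction to $\mathbb R^3\setminus\{0\}$ of

$$
G_m(z)=\frac1{8\pi^2}\int_0^\infty t^{-2}\,e^{-m^2t-z\cdot z/(4t)}\,dt .
$$

This restriction is positive and has integral $1/m$. By (7), the integral defining $G_m$ converges locally uniformly on $\Sigma$, and

$$
|G_m(z)|\le\frac1{8\pi^2}\int_0^\infty t^{-2}e^{-|x|^2/(16t)}\,dt=\frac2{\pi^2|x|^2}.
$$

So $G_m$ is admissible with majorant $k(x)=|x|^{-2}$.

**Step 2: the integral equations.** Equation (1) reads $\sqrt{-\Delta+m^2}\,\varphi_a=f_a$, where

$$
f_a=(V+m+\varepsilon_a)\varphi_a-\alpha\sum_b\big(U_{bb}\varphi_a-U_{ab}\varphi_b\big). \tag{8}
$$

By (2) and Cauchy–Schwarz, the functions $|\cdot|^{-1}*|\varphi_a\overline{\varphi_b}|$ are bounded on $\mathbb R^3$. Hence so are the $U_{ab}$, and

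$$
|f(x)|\le C\big(1+|x|^{-1}\big)|\varphi(x)| . \tag{9}
$$

Thus $f$ is integrable on the unit ball, by Cauchy–Schwarz, and square integrable outside it. So $f\in L^1+L^2$, and taking Fourier transforms gives

$$
\varphi_a=G_m*f_a,\qquad\text{and hence}\qquad|\varphi|\le k*|f|,\qquad\text{almost everywhere.} \tag{10}
$$

**Step 3: local boundedness.** Fix $x_0\ne0$ and $0<\delta\le|x_0|/4$. Let $B_j$ be the ball with centre $x_0$ and radius $j\delta$. Split $k=k'+k''$, where

$$
k'=k\,1_{\{|x|<\delta\}}\in L^{4/3},\qquad k''=k\,1_{\{|x|\ge\delta\}}\in L^2\cap L^\infty .
$$

Since $f\in L^1+L^2$, the function $k''*|f|$ is bounded. Therefore

$$
k*|f|\le k'*\big(1_{B_{j+1}}|f|\big)+C\qquad\text{on }B_j. \tag{11}
$$

By (9), $|f|\le C|\varphi|$ on $B_3$, so $f\in L^2(B_3)$. Young's inequality $L^{4/3}*L^2\subset L^4$, with (10) and (11), gives $\varphi\in L^4(B_2)$. Hence $f\in L^4(B_2)$. Hölder's inequality in (11) now shows that $k*|f|$ is bounded on $B_1$.

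**Step 4: conclusion.** Apply Proposition 3 to the $2N+N^2$ equations

$$
\varphi_a=G_m*f_a,\qquad\overline{\varphi_a}=G_m*\overline{f_a},\qquad U_{ab}=W*(\varphi_a\overline{\varphi_b}),
$$

treating the left sides as separate components of $u$. The kernels are admissible by Step 1, and the boundedness hypothesis holds by Steps 2 and 3.

By (8) and the identity $\overline{U_{ab}}=U_{ba}$, each of the densities $f_a$, $\overline{f_a}$ and $\varphi_a\overline{\varphi_b}$ is a polynomial in $V$ and the components of $u$. Moreover, $V=Z\alpha W$ is holomorphic on the neighbourhood $\Sigma$ of $x_0$. So (6) holds, and every $\varphi_a$ is real analytic near $x_0$. ∎

## 4. Extensions

### 4.1 Other equations

**Theorem 4.** *Let $n\ge1$ and $s,m>0$, and let $\Omega\subset\mathbb R^n$ be open. Let $\varphi$ be a $\mathbb C^N$-valued tempered distribution with*

$$
f:=(-\Delta+m^2)^s\varphi\in L^1+L^\infty .
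$$

*Then $\varphi\in L^1+L^\infty$, and $\varphi$ is real analytic in $\Omega$ in each of the following cases. In each case the equation is assumed almost everywhere in $\Omega$, with coefficients that are real analytic in $\Omega$.*

*(a) $f_a=\sum_bV_{ab}\varphi_b$.*

*(b) $n=3$, $\varphi\in H^{1/2}(\mathbb R^3)$, and $f_a=\sum_bV_{ab}\varphi_b+\sum_{b,c,e}\gamma_{abce}U_{bc}\varphi_e$.*

*(c) $\varphi\in L^\infty_{\rm loc}(\Omega)$, and $f$ is a polynomial in $\varphi$ and $\overline\varphi$.*

*Proof.* The kernel of $(-\Delta+m^2)^{-s}$ is

$$
K(z)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-m^2t}(4\pi t)^{-n/2}e^{-z\cdot z/(4t)}\,dt .
$$

By (7), which holds in every dimension, $K$ is holomorphic on $\Sigma$ and $|K(x+iy)|\le k(x):=K(x/2)$. Minkowski's inequality gives

$$
\|k\|_q\le C\int_0^\infty t^{\,s-1-\frac n2(1-\frac1q)}e^{-m^2t}\,dt .
$$

Fix an integer $J>\max\{1,n/(2s)\}$ and let $1/q=1-1/J$. Then $k\in L^1\cap L^q$. In particular, $K$ is admissible and $\varphi=K*f\in L^1+L^\infty$.

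Let $x_0\in\Omega$, and choose $\delta$ so that $\overline{B_{J+1}}\subset\Omega$, in the notation of Step 3. Split $k=k'+k''$ as there. Then $k'\in L^q$, and $k''\in L^1\cap L^\infty$ because $k$ is radially decreasing. So (11) holds.

In all three cases $|f|\le C|\varphi|+C$ on $B_{J+1}$; in case (b) this uses (2). Start from $f\in L^1(B_{J+1})$. Each application of (11) and Young's inequality passes to the next smaller ball and lowers the reciprocal of the integrability exponent of $f$ by $1/J$. After $J-1$ steps we have $f\in L^J(B_2)$. Hölder's inequality then bounds $k*|f|$ on $B_1$.

Now apply Proposition 3 as in Step 4, with unknowns $\varphi$ and $\overline\varphi$, and also the $U_{ab}$ in case (b). ∎

For $m>0$, case (a) extends [2, Theorem 1.1] from $\frac12\le s<1$ to all $s>0$. It also removes the global integrability condition on the potential, which [2, Remark 1.2] suggests is unnecessary.

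Case (b) covers variants listed in [1, Remark 1.2]. These include molecules, spin, more general singular potentials, and the Hartree equation with either sign. Eigenfunctions of the Hartree–Fock operator are covered by appending them to $\varphi$. The multiconfiguration equations for the occupied natural orbitals also have this form, after division by the occupation numbers. Case (c) covers locally bounded solutions of equations with polynomial power nonlinearities.

**The massless case.** Theorem 1 also holds if $m$ is replaced by $0$ in (1). The kernel $G_0$ is admissible with the same majorant $k=|x|^{-2}$, and only (10) needs a further argument. As $\mu\downarrow0$,

$$
G_\mu*f=(-\Delta+\mu^2)^{-1/2}(-\Delta)^{1/2}\varphi\longrightarrow\varphi\quad\text{in }L^2 .
$$

Since $f\in L^1+L^2$, we have $k*|f|<\infty$ almost everywhere. At each such point $G_\mu*f\to G_0*f$ by dominated convergence. Hence $\varphi=G_0*f$.

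### 4.2 Uniform bounds up to the nucleus

The constants in Section 3 do not depend on the mass in the kernel, so scaling gives a quantitative form of Theorem 1. For weighted analytic estimates in the nonrelativistic problem, see Maday and Marcati [13].

**Corollary 5.** *Under the hypotheses of Theorem 1, there is a constant $C$ such that, for all $x\neq0$ and all multi-indices $\beta$,*

$$
|\partial^\beta\varphi(x)|\le C^{|\beta|+1}\,\beta!\,\min\{1,|x|\}^{-|\beta|-1}.
$$

*Proof.* For $0<\rho\le1$ put $\psi(x)=\rho\varphi(\rho x)$. Then $\sqrt{-\Delta+\rho^2m^2}\,\psi=g$, where $g$ is given by (8) with $\varphi$, $m+\varepsilon_a$ and $\alpha$ replaced by $\psi$, $\rho(m+\varepsilon_a)$ and $\rho\alpha$. The potential $V$ is unchanged, and the $U_{ab}$ are now formed from $\psi$.

The quantity

$$
Q=\sup_x\int\frac{|\psi(\xi)|^2}{|x-\xi|}\,d\xi
$$

is finite by (2) and does not depend on $\rho$. Hence $|g|\le C(|x|^{-1}+\rho)|\psi|$ uniformly in $\rho$. Also, $Q$ bounds the integral of $|\psi|^2$ over any unit ball, and it bounds $\int_{|x|>1}|x|^{-2}|\psi|^2$. Since $\|\rho\psi\|_2=\rho^{1/2}\|\varphi\|_2$, it follows that $g$ is bounded in $L^1+L^2$ uniformly in $\rho$.

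Let $|x_0|\ge1$. Step 3, applied to $\psi$ with $\delta=\frac14$, now gives a bound $M$ in Proposition 3 that is independent of $\rho$ and $x_0$. The complex ball $\{|z-x_0|\le\frac14\}$ lies in $\Sigma$, and $|W|\le\frac83$ on it. So we may take $r_0=\frac14$, and then $L$ and $r$ are also independent of $\rho$ and $x_0$.

Thus $\psi$ extends holomorphically to $x_0+D$ with bound $M+1$. This domain contains the polydisc of radius $r/4$ about $x_0$, so Cauchy's inequalities give

$$
|\partial^\beta\psi(x_0)|\le(M+1)\,\beta!\,(4/r)^{|\beta|}.
$$

Given $x\ne0$, take $\rho=\min\{1,|x|\}$ and $x_0=x/\rho$. Then $\partial^\beta\psi(x_0)=\rho^{|\beta|+1}\partial^\beta\varphi(x)$, which proves the claim. ∎
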